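\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\st}{st}
\renewcommand{\S}{\mathcal S}
\newcommand{\lk}[1]{\xrightarrow{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal play in Penney's game for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Penney's game for permutations, each of two players names a pattern of length $k$. The winner is the player whose pattern is formed first by $k$ consecutive terms of a sequence of independent uniform random variables. We find the best reply of the second player to every pattern of every length $k\ge5$. This solves a problem of Elizalde and Lin for all lengths beyond the two that they computed. The best reply is unique, and it is obtained by moving the last entry of the pattern to the front, with two exceptions when $k$ is even and four when $k$ is odd. We also determine the optimal choices for the first player, who then wins with probability $\frac12-\frac1{4k}+O(k^{-2})$.
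\end{abstract}

\section{Introduction}

Penney's game~\cite{Penney} is played with a fair coin. Player~A announces a binary word of length $k\ge3$, player~B answers with a different word of that length, and the word that shows up first in a sequence of tosses wins. Guibas and Odlyzko~\cite{GO} showed that B can always get better than even odds, and that a best reply to $a_1\dots a_k$ has the form $ba_1\dots a_{k-1}$. Felix~\cite{Felix} identified the best letter $b$ over any finite alphabet, and Csirik~\cite{Csirik} found the optimal play for A in the binary game.

Elizalde and Lin~\cite{EL} replaced words with permutations. Let $X_1,X_2,\dots$ be independent and uniform in $[0,1]$, let $\S_k$ be the set of permutations of $[k]=\{1,\dots,k\}$, and let $\st$ replace each entry of a sequence by its rank. We say that $\alpha\in\S_k$ \emph{occurs at} $i$ if $\st(X_{i+1}\dots X_{i+k})=\alpha$. Player~A picks $\sigma\in\S_k$, then player~B picks $\tau\in\S_k\setminus\{\sigma\}$, and $\Pr(\sigma\prec\tau)$ denotes the probability that $\sigma$ occurs first. A pattern $\tau$ that minimizes this probability is a \emph{best beater} of $\sigma$.

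The best beaters are determined in~\cite{EL} for $k=3$ and, from numerical estimates, for $k=4$. Finding them in general is Problem~6.2 of that paper. Its Conjecture~6.1 states that the \emph{rotation} $\rho(\sigma)=\sigma_k\sigma_1\dots\sigma_{k-1}$ always wins with probability greater than $1/2$. Roy Choudhury~\cite{RC} recently proved this conjecture, using a computer for $k\le7$, and showed that the probability is at least $\frac12+\frac{0.0053}{k+1}$ for $k\ge8$. That work leaves Problem~6.2 open, and it asks whether the smallest advantage of the rotation has order $1/k$.

In this paper we solve Problem~6.2 for all $k\ge5$, we find the optimal play for A, and we show that the smallest advantage of the rotation is asymptotic to $1/(4k)$. The proofs do not rely on a computer.

The results are stated in Section~\ref{sec:results}. In Section~\ref{sec:tools} we write the odds as a ratio of two probabilities that can be estimated from the overlaps of the patterns. In Section~\ref{sec:generic} we show that the rotation is the best beater outside two families of patterns. These families are treated in Section~\ref{sec:exc}, except for their members of length~5, which need the finer estimates of Section~\ref{sec:five}. In Section~\ref{sec:value} we turn to player~A.

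\section{Best beaters and optimal choices}\label{sec:results}

Given $\sigma\in\S_k$ and $v\in[k]$, let $\lambda_v\in\S_k$ be the permutation that starts with $v$ and whose remaining entries are in the same relative order as $\sigma_1\dots\sigma_{k-1}$. The choice $v=\sigma_k$ gives $\rho(\sigma)$. Define
\[
\gamma_k=23\dots k1,\qquad
\zeta_k=1\,(m+2)\,2\,(m+3)\dots m\,(2m+1)\,(m+1)\quad\text{for }k=2m+1.
\]
For example, $\zeta_5=14253$ and $\zeta_7=1526374$. We call $\gamma_k$, $\zeta_k$ and their complements \emph{exceptional}. Complementing both patterns does not change $\Pr(\sigma\prec\tau)$, so it is enough to consider one pattern from each complementary pair.

\begin{theorem}\label{thm:B}
For $k\ge5$, every $\sigma\in\S_k$ has a unique best beater.
\begin{enumerate}
\item If $\sigma$ is not exceptional, it is $\rho(\sigma)$.
\item If $\sigma=\gamma_k$, it is $\lambda_k=k12\dots(k-1)$ for $k\ge6$, and $\lambda_2=21345$ for $k=5$.
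\item If $\sigma=\zeta_k$ with $k=2m+1$, it is $\lambda_{m+2}=(m+2)\,1\,(m+1)\,2\,(m+3)\,3\dots m\,(2m+1)$ for $k\ge7$, and $\lambda_1=12435$ for $k=5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:A}
For $k\ge5$, the value $V_k=\max_\sigma\min_{\tau}\Pr(\sigma\prec\tau)$ is attained exactly by $\gamma_k$ and its complement if $k$ is even, and exactly by $\zeta_k$ and its complement if $k$ is odd. Moreover,
\[
V_k=\frac12-\frac1{4k}-\frac{C}{8k^2}+O(k^{-3}),
\]
where $C=7$ for even $k$ and $C=3$ for odd $k$.
\end{theorem}

The following statement answers \cite[Question~7.2]{RC}.

\begin{corollary}\label{cor:rot}
We have $\min_{\sigma\in\S_k}\Pr(\rho(\sigma)\prec\sigma)=\frac12+\frac1{4k}+O(k^{-2})$.
\end{corollary}

From now on $k\ge5$. We work with the odds $r(\sigma,\tau)=\Pr(\sigma\prec\tau)/\Pr(\tau\prec\sigma)$, which player~B wants to minimize.

\section{Scoring occurrences and overlaps}\label{sec:tools}

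Fix distinct $\sigma,\tau\in\S_k$, and extend the random sequence to all indices $i\in\mathbb Z$. An \emph{occurrence} is an occurrence of $\sigma$ or $\tau$, and two occurrences \emph{overlap} if they share an entry. Call $i$ a \emph{cut} if no occurrence contains both $X_i$ and $X_{i+1}$. This has probability at least $1-2(k-1)/k!>0$, so almost surely the cuts are unbounded in both directions. Working from left to right between cuts, we can therefore declare that an occurrence \emph{scores} if and only if it overlaps no earlier scoring occurrence.

For $\beta\in\{\sigma,\tau\}$, let $\Pr_\beta$ denote probability conditioned on $\beta$ occurring at $0$, and let
\[
c_\beta=\Pr\nolimits_\beta(\text{the occurrence at $0$ scores}).
\]
The next lemma uses the classical device of restarting the game~\cite[Chapter~XIII]{Feller}. It is a probabilistic form of the identity that Roy Choudhury~\cite[Sections~2 and~3]{RC} derives with the cluster method of~\cite{GJ,EN}.

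\begin{lemma}\label{lem:odds}
We have $r(\sigma,\tau)=c_\sigma/c_\tau$. In particular, $r(\sigma,\tau)\ge c_\sigma$.
\end{lemma}

\begin{proof}
Play the game repeatedly on $X_1,X_2,\dots$, starting each game just after the previous one ends. The games are independent and identically distributed, with a finite mean length $T$. After the first positive cut, the occurrences that end games are exactly the scoring ones. By the strong law of large numbers, the scoring occurrences of $\sigma$ have density $\Pr(\sigma\prec\tau)/T$. By the ergodic theorem, they have density $c_\sigma/k!$. The same argument applies to $\tau$.
\end{proof}

Let $d_j=(k+1)(k+2)\cdots(k+j)$. For $\alpha,\beta\in\S_k$ and $j\in[k-1]$, let $n_j(\alpha,\beta)$ be the number of permutations in $\S_{k+j}$ that start with the pattern $\alpha$ and end with the pattern $\beta$. Then $\Pr_\beta(\alpha\text{ occurs at }-j)=n_j(\alpha,\beta)/d_j$. We write
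\[
Q(\alpha,\beta)=\sum_{j=1}^{k-1}\frac{n_j(\alpha,\beta)}{d_j}.
\]

\begin{lemma}\label{lem:bounds}
Let $\beta\in\{\sigma,\tau\}$ and $j\in[k-1]$.
\begin{enumerate}
\item[(a)] We have $1-c_\beta\le\Pr_\beta(\text{an occurrence at one of }-1,\dots,-(k-1))\le Q(\sigma,\beta)+Q(\tau,\beta)$.
\item[(b)] If an occurrence at $0$ scores and there is an occurrence at $-j$, then there is one at $-i$ for some $k\le i\le k+j-1$. Hence, if an event $E$ implies an occurrence at one of $-1,\dots,-j$, then $c_\beta\le1-\Pr_\beta(E)+2j/k!$.
\item[(c)] Given all $X_n$ with $n>i$, a fixed pattern occurs at $i-j$ with probability at most $1/j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. In (b), the occurrence at $-j$ does not score, so it overlaps an earlier scoring occurrence, and the latter cannot overlap the one at $0$. For $i\ge k$, an occurrence at $-i$ has probability $2/k!$ under $\Pr_\beta$, by independence. In (c), the $j$ new entries must be in a prescribed order.
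\end{proof}

The product formula and the first two bounds in the next lemma are from \cite[Section~4]{RC}.

\begin{lemma}\label{lem:n}
Let $U=\{\alpha_1,\dots,\alpha_j\}$ and $U'=\{\beta_{k-j+1},\dots,\beta_k\}$, with elements $u_1<\dots<u_j$ and $u'_1<\dots<u'_j$. If $\st(\alpha_{j+1}\dots\alpha_k)\ne\st(\beta_1\dots\beta_{k-j})$, then $n_j(\alpha,\beta)=0$. Otherwise,
\[
n_j(\alpha,\beta)=\prod_g\binom{p_g+p'_g}{p_g},\qquad p_g=|\{i:u_i-i=g\}|,\quad p'_g=|\{i:u'_i-i=g\}|.
\]
In all cases $n_j\le\binom{2j}j$, and $n_j\le\frac12\binom{2j}j$ if $U\ne U'$. Also, $n_2\le2$ if $U\cap U'=\emptyset$, and $n_3\le7$ if $|U\cap U'|\le1$.
\end{lemma}

\begin{proof}
The $k-j$ shared entries split $[0,1]$ into gaps, numbered from $0$. Gap $g$ contains $p_g$ of the first $j$ entries and $p'_g$ of the last $j$ entries, and the only freedom is to shuffle these two ordered lists within each gap. This proves the formula.

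Each such choice is one of the $\binom{2j}j$ shuffles of two ordered $j$-element lists. If $u_i\ne u'_i$, the relative order of the $i$th elements of the two lists is forced. Forcing it for one index leaves half of the shuffles. Forcing it for two indices leaves at most $2$ shuffles when $j=2$, and at most $7$ when $j=3$.
\end{proof}

In particular, $n_1(\lambda_v,\sigma)$ equals $2$ if $v=\sigma_k$, and $1$ otherwise. If $\alpha$ is not one of the $\lambda_v$, then $n_1(\alpha,\sigma)=0$, and we say that $\alpha$ is \emph{unaligned}.

For $k\ge6$ we use the abbreviations
\[
x=\frac1{k+2}\le\frac18,\qquad y=\frac1{(k+2)(k+3)}\le\frac1{72},\qquad t=(k+1)\sum_{j=4}^{k-1}\binom{2j}j\frac1{d_j}<0.13 .
\]
The last bound is checked directly for $k=6$. For $k\ge7$, the first term of $t$ is at most $7/99$, and each later term is at most a third of the previous one.

For small $k$ we often measure probabilities in units of $1/d_{k-1}$. When $k=5$ the unit is $1/3024$, and $Q=504n_1+72n_2+9n_3+n_4$ units.

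\begin{lemma}\label{lem:unal}
Let $\alpha$ be unaligned. If $k\ge6$, then $(k+1)Q(\alpha,\sigma)\le6x+10y+t\le1+t$. If $k=5$, then $Q(\alpha,\sigma)\le557$ units, and $Q(\alpha,\sigma)\le466$ units if $n_2(\alpha,\sigma)\le4$.
\end{lemma}

\begin{proof}
If $n_2>3$, then $U=U'$ for $j=2$, and so $\alpha_{i+2}=\sigma_i$ for $i\le k-2$. It follows that $U\ne U'$ for $j=3$, and also for $j=4$ when $k=5$. Thus $(n_2,n_3)$ is bounded by $(3,20)$ or by $(6,10)$, and in the second case $n_4\le35$ when $k=5$. The bounds follow.
\end{proof}

We also need a formula for the case $\sigma_1<\dots<\sigma_{k-1}$. In a permutation counted by $n_j(\lambda_v,\sigma)$, all entries except the first and the last are then increasing, and they create $k+j-1$ gaps. The first entry has one available gap if $v<k$, and the top $j$ gaps if $v=k$. The last entry has one available gap if $\sigma_k>1$, and the bottom $j$ gaps if $\sigma_k=1$. A common gap counts twice. Hence
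\begin{equation}\label{eq:mono}
n_j(\lambda_v,\sigma)\le j+1\ \text{ if }\sigma_k>1,\qquad
n_j(\lambda_v,\gamma_k)=\begin{cases}j+1&\text{if }v\le j,\\ j&\text{if }j<v<k,\\ j^2&\text{if }v=k.\end{cases}
\end{equation}
Likewise, $n_j(\lambda_v,12\dots k)=1$ for $v<k$.

\section{Patterns whose best beater is the rotation}\label{sec:generic}

In this section $\tau=\rho(\sigma)$ and $\sigma_0=\sigma_k$. We first explain where the exceptional patterns come from.

\begin{lemma}\label{lem:exc}
The sum $n_1(\sigma,\tau)+n_1(\tau,\tau)$ equals $1$ if $\sigma$ is exceptional, and $0$ otherwise.
\end{lemma}

\begin{proof}
We have $n_1(\tau,\tau)>0$ if and only if $\tau$ is monotone, that is, $\sigma$ is $\gamma_k$ or its complement.

The condition $n_1(\sigma,\tau)>0$ says that $\st(\sigma_2\dots\sigma_k)=\st(\sigma_0\dots\sigma_{k-2})$. It implies that $\sigma_0,\sigma_2,\dots$ and $\sigma_1,\sigma_3,\dots$ are both monotone. Since $\sigma_0=\sigma_k$, the length $k$ is odd. It also implies that $\sigma_{k-2}<\sigma_k$ if and only if $\sigma_k<\sigma_2$. Hence $\sigma_1,\sigma_3,\dots,\sigma_k,\sigma_2,\dots,\sigma_{k-1}$ is monotone, so $\sigma$ is $\zeta_k$ or its complement. Conversely, these two patterns satisfy the condition. Both counts are at most $1$ by Lemma~\ref{lem:n}.
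\end{proof}

\begin{lemma}\label{lem:crit}
Suppose that $\sigma$ is not exceptional. Let
\[
S\ge\sum_{j\ge3}\frac{n_j(\sigma,\sigma)}{d_j},\qquad G\ge\max_{\alpha\ne\sigma,\tau}Q(\alpha,\sigma),\qquad 1>L\ge Q(\sigma,\tau)+Q(\tau,\tau),
\]
and assume that $L\ge2/(k-1)!$ if $n_2(\sigma,\sigma)>0$. If
\begin{equation}\label{eq:crit}
(1-L)(1-S-G)>1-\frac2{k+1}+\frac2{k!},
\end{equation}
then $\tau$ is the unique best beater of $\sigma$.
\end{lemma}

\begin{proof}
Let $s=\Pr_\sigma(\sigma\text{ occurs at $-1$ or $-2$})$. By Lemma~\ref{lem:exc}, this event is disjoint from the event that $\tau$ occurs at $-1$, which has probability $2/(k+1)$. Suppose that one of the two events holds and the occurrence at $0$ scores. By Lemma~\ref{lem:bounds}(b), either there is an occurrence at $-k$, or $\sigma$ occurs at $-2$ and there is an occurrence at $-k-1$. The second alternative has probability at most $sL$, by Lemma~\ref{lem:bounds}(c) and the assumption on $L$. Therefore
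\[
c_\sigma\le1-\frac2{k+1}+\frac2{k!}-s(1-L),\qquad c_\tau\ge1-L,
\]
and~\eqref{eq:crit} gives $r(\sigma,\tau)<1-S-G-s$. For any other reply $\alpha$, Lemmas~\ref{lem:odds} and~\ref{lem:bounds}(a) give $r(\sigma,\alpha)\ge1-S-G-s$.
\end{proof}

To apply this criterion, we note two kinds of restrictions on overlaps. First, Lemma~\ref{lem:n} shows that each of the pairs $(\sigma,\sigma)$, $(\tau,\tau)$ and $(\sigma,\tau)$ satisfies
\begin{equation}\label{eq:half}
n_2\le2,\qquad n_3\le7,\qquad n_j\le\tfrac12\tbinom{2j}j,
\end{equation}
with two caveats. For $k=5$ we only get $n_3(\sigma,\tau)\le10$, and in general
\begin{equation}\label{eq:last}
n_{k-1}(\sigma,\tau)=\binom{2\sigma_k-2}{\sigma_k-1}\binom{2k-2\sigma_k}{k-\sigma_k}.
\end{equation}
If $\sigma_k\in\{1,k\}$, then $n_j(\sigma,\tau)=0$ for $j\le k-2$, because the minimum (or maximum) of the shared entries would have to be both the first and the last of them.

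Second, let $e_i\in\{+,-\}$ be the sign of $\sigma_{i+1}-\sigma_i$, for $0\le i\le k-1$. These signs are not all equal. Comparing the ascents and descents of the shared entries gives
\begin{equation}\label{eq:per}
\begin{aligned}
n_j(\sigma,\sigma)>0&\implies e_1\dots e_{k-1}\text{ has period }j,\\
n_j(\tau,\tau)>0&\implies e_0\dots e_{k-2}\text{ has period }j,\\
n_j(\sigma,\tau)>0&\implies e_0\dots e_{k-1}\text{ has period }j+1,\\
n_{j+1}(\lambda_v,\sigma)>0&\implies e_1\dots e_{k-2}\text{ has period }j.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:gen}
If $\sigma$ is not exceptional, its unique best beater is $\rho(\sigma)$.
\end{proposition}

\begin{proof}
By symmetry, assume that $e_1=+$.

\emph{Suppose first that $k\ge6$.} By~\eqref{eq:half} and~\eqref{eq:last}, the terms with $j\ge4$ contribute at most $t/2$ to $(k+1)S$, and at most $t+\frac{k+1}2\binom{2k-2}{k-1}/d_{k-1}<0.146$ to $(k+1)L$. We claim that the following values are admissible in Lemma~\ref{lem:crit}:
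\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
e_1\dots e_{k-2}&(k+1)S&(k+1)G&(k+1)L\\\hline
\text{constant}&y+t/2&1+3x+4y+t&0.146\\
\text{alternating}&t/2&1+20y+t&2x+7y+0.146\\
\text{neither}&7y+t/2&1+t&2x+14y+0.146
\end{array}
\end{equation}
Unaligned replies are covered by Lemma~\ref{lem:unal}, and $L\ge2/(k-1)!$ in every row.

In the first row $\sigma_k>1$, so $e_0=-$. Then~\eqref{eq:per} gives $n_j(\sigma,\tau)=n_j(\tau,\tau)=0$ for $j\le3$. Also $n_3(\sigma,\sigma)\le1$, and $G$ comes from~\eqref{eq:mono}. In the second row the word has neither period $1$ nor period $3$, so
\[
n_3(\sigma,\sigma)=n_3(\tau,\tau)=n_2(\sigma,\tau)=n_2(\lambda_v,\sigma)=0.
\]
In the third row it has neither period $1$ nor period $2$, so $n_2(\lambda_v,\sigma)=n_3(\lambda_v,\sigma)=0$. This proves the claim. Each row of~\eqref{eq:table} adds up to less than $1.97$, and $2(k+1)/k!<0.02$, so~\eqref{eq:crit} holds.

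\emph{Now let $k=5$.} In units of $1/3024$, condition~\eqref{eq:crit} asks that $(3024-L)(3024-S-G)$ exceed $3024\cdot2066.4<6248794$. We claim that the following values are admissible, where $*$ is any sign:
\[
\begin{array}{c|ccc|c}
e_1e_2e_3e_4&S&G&L&(3024-L)(3024-S-G)\\\hline
{+}{+}{+}{+}&10&586&252&6730416\\
{+}{+}{+}{-}&35&761&165&6369852\\
{+}{*}{-}{*}&98&574&282&6449184\\
{+}{-}{+}{-}&35&652&309&6344955\\
{+}{-}{+}{+}&98&652&255&6296706
\end{array}
\]
Here $2/4!$ is $252$ units, and $n_2(\sigma,\sigma)=0$ in the second row. The values of $S$ follow from~\eqref{eq:half} and~\eqref{eq:per}, and by direct count in the first row.

For $G$, Lemma~\ref{lem:unal} leaves only the replies $\lambda_v$. The first two rows come from~\eqref{eq:mono} and the sentence after it. In the third row $n_2=n_3=0$. In the last two rows $n_2=0$, the pattern $\sigma$ starts with an ascent, and $\lambda_v$ ends with one. Hence $n_4\ne70$, and so $n_4\le40$ by Lemma~\ref{lem:n}. Similarly $n_3\le12$ unless $n_3=20$. The latter would force $(\lambda_v)_4=\sigma_1=1$ or $(\lambda_v)_5=\sigma_2=5$, so that $\sigma_1\dots\sigma_4$ would have two minima or two maxima. Thus $G=504+108+40$ is admissible.

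For $L$, note that $\tau$ is not monotone, so $n_2(\tau,\tau)$ and $n_3(\tau,\tau)$ are not both positive. Hence $Q(\tau,\tau)\le179$. This improves to $98$ if $n_2(\tau,\tau)=0$, and to $35$ if both counts vanish. By~\eqref{eq:last} and the remark after it,
\[
Q(\sigma,\tau)\le
\begin{cases}70&\text{if }n_2(\sigma,\tau)=n_3(\sigma,\tau)=0,\\
130&\text{if }n_2(\sigma,\tau)=0,\\
184&\text{if }n_3(\sigma,\tau)=0.\end{cases}
\]
By~\eqref{eq:per}, $n_2(\sigma,\tau)>0$ requires $e_3=e_0$ and $e_4=e_1$, while $n_3(\sigma,\tau)>0$ requires $e_4=e_0$. In the first four rows we obtain the bounds $35+70$, $35+130$, $98+184$ and $179+130$. In the last row we obtain $179+70$ if $e_0=-$. If $e_0=+$, then $\sigma=45123$, and Lemma~\ref{lem:n} gives $Q(\sigma,\tau)=189$ and $Q(\tau,\tau)=66$.
\end{proof}

\section{The two exceptional families}\label{sec:exc}

We begin with an estimate for the rotation. Let $\sigma$ be exceptional, and suppose that $c_\sigma\ge1-2/d_1-\varepsilon$ in the game against $\rho(\sigma)$. Lemmas~\ref{lem:bounds}(b) and~\ref{lem:exc} give
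\begin{equation}\label{eq:rot}
r(\sigma,\rho(\sigma))\ge\frac{1-2/d_1-\varepsilon}{1-1/d_1+2/k!}\ge1-\frac1k-\frac{k+1}k\Bigl(\varepsilon+\frac2{k!}\Bigr).
\end{equation}
Put $R=1-1/d_1-2/d_2$. If $k\ge7$ and $\varepsilon\le1/(2d_2)$, then the right-hand side is at least $R$, since $1/k-1/d_1\le9/(7d_2)$ and $2/k!<0.03/d_2$.

We also use repeatedly that $a/(1-L)\le a+L$ whenever $a,L\ge0$ and $a+L<1$.

\subsection{The pattern $\gamma_k$}

\begin{proposition}\label{prop:gamma}
For $k\ge6$, the unique best beater of $\gamma_k$ is $\lambda_k$.
\end{proposition}

\begin{proof}
Write $\sigma=\gamma_k$. Comparing descents shows that $n_j(\sigma,\sigma)=n_j(\lambda_k,\lambda_k)=0$ for $j\le k-2$, and $n_j(\sigma,\lambda_k)=0$ for $j\le k-3$. In particular, occurrences of $\lambda_k$ at $-1,-2,-3$ are mutually exclusive. By~\eqref{eq:mono} and Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:gup}
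r(\sigma,\lambda_k)\le\frac{1-1/d_1-4/d_2-9/d_3+6/k!}{1-L},
\end{equation}
where $L=Q(\sigma,\lambda_k)+Q(\lambda_k,\lambda_k)\le1/(k-2)!+2/(k-1)!$.

The other replies are bounded from below as follows. Note that $Q(\sigma,\sigma)\le1/(k-1)!$.
\begin{itemize}
\item For unaligned $\alpha$, use $r(\sigma,\alpha)\ge1-Q(\sigma,\sigma)-Q(\alpha,\sigma)$ and Lemma~\ref{lem:unal}.
\item For $\lambda_v$ with $1<v<k$, use the same inequality and~\eqref{eq:mono}.
\item An occurrence of $\lambda_1=12\dots k$ that overlaps $\sigma$ from the left forces an occurrence of $\lambda_1$ at $-1$. So~\eqref{eq:rot} holds with $\varepsilon=Q(\sigma,\sigma)$.
\end{itemize}

For $k\ge7$, all three bounds are at least $1-1/d_1-3/d_2-5/d_3-1/(k-1)!$. For the first one, this uses $3x+10y+t<1$. On the other hand, $6/k!+1/(k-2)!+3/(k-1)!<1/d_2$, so~\eqref{eq:gup} gives
\begin{equation}\label{eq:gup2}
r(\sigma,\lambda_k)<1-\frac1{d_1}-\frac3{d_2}-\frac9{d_3}-\frac1{(k-1)!}.
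\end{equation}

For $k=6$, in units of $1/55440$, we have $L=770+1+126$, $Q(\sigma,\sigma)=126$, and $Q(\lambda_v,\sigma)\le11391$ for $1<v<6$. The three lower bounds exceed $0.85$, $0.792$ and $0.82$, whereas~\eqref{eq:gup} is $43032/54543<0.79$.
\end{proof}

For $k=5$ we have $Q(\sigma,\sigma)=35$ units, and $Q(\lambda_v,\sigma)\le689$ units for $v=3,4$. The same three bounds then give
\begin{equation}\label{eq:g5}
r(23451,\alpha)>0.76\qquad\text{for all }\alpha\ne\lambda_2,\lambda_5.
\end{equation}

\subsection{The pattern $\zeta_k$}

Let $\sigma=\zeta_k$ with $k=2m+1\ge5$, and consider the game against $\lambda_v$. Write $a_i=X_{2i-1}$ and $b_i=X_{2i}$. Under $\Pr_\sigma$ we have
\[
a_1<\dots<a_{m+1}<b_1<\dots<b_m.
\]
For $2\le j\le k-2$, comparing descents shows that $\sigma$ can occur at $-j$ only for even $j$, and $\lambda_v$ only for odd $j$. Also, $\sigma$ cannot occur at $-1$. Hence, if an occurrence overlaps the one at $0$ from the left, one of the following events holds.
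\begin{itemize}
\item[$E_1$:] $\lambda_v$ occurs at $-1$. This has probability $1/d_1$, or $2/d_1$ if $v=m+1$.
\item[$E_2$:] $\sigma$ occurs at $-2$, that is, $a_0<a_1$ and $a_m<b_0<b_1$. This has probability $2/d_2$, and it implies that $\lambda_{m+1}$ occurs at $-1$.
\item[$E_3$:] $\lambda_v$ occurs at $-3$ and $E_2$ fails. Then $a_0<a_1$ and $a_{m-1}<b_0<a_m$, and $b_{-1}$ lies in the $v$th of the $k$ gaps formed by $a_0,\dots,a_{m-1},b_0,\dots,b_{m-1}$. The gap $(b_0,b_1)$ contains $a_m$ and $a_{m+1}$, and the top gap contains $b_m$. So $E_3$ has probability $g_v/d_3$, where $g_{m+2}=3$, $g_k=2$, and $g_v=1$ otherwise.
\item[$E_4$:] There is an occurrence at $-j$ for some $4\le j\le k-1$, and $E_2$ fails.
\end{itemize}
Letting $\delta=\Pr_\sigma(E_4)$, we obtain
\begin{equation}\label{eq:zlow}
c_\sigma\ge R-\frac{g_v}{d_3}-\delta\quad\text{if }v\ne m+1,\qquad\quad c_\sigma\ge1-\frac2{d_1}-\frac1{d_3}-\delta\quad\text{if }v=m+1.
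\end{equation}

To bound $\delta$, let $2\le i\le m-1$. An occurrence at $-2i$ or $-2i-1$ forces
\[
a_{1-i}<\dots<a_{m-i}<b_{1-i}<\dots<b_{m-i}.
\]
If $E_2$ fails, then $b_0<a_m$. The order of the $k+2i$ entries from $a_{1-i}$ to $a_{m+1}$ is then given by a shuffle of $b_{1-i},\dots,b_0$ with $a_{m-i+1},\dots,a_{m-1}$. Therefore
\begin{equation}\label{eq:delta}
\delta\le\sum_{i=2}^{m-1}\binom{2i-1}i\frac1{d_{2i}}+\frac{n_{k-1}(\sigma,\sigma)+n_{k-1}(\lambda_v,\sigma)}{d_{k-1}}.
\end{equation}

\begin{proposition}\label{prop:zeta}
For $k=2m+1\ge7$, the unique best beater of $\zeta_k$ is $\lambda_{m+2}$.
\end{proposition}

\begin{proof}
For $k\ge9$, the sum in~\eqref{eq:delta} is at most $0.24/d_3$, and the last term is at most $2/(k-1)!<0.07/d_3$. So $\delta\le0.31/d_3$.

For $k=7$ we use units of $1/d_6=1/1235520$, so that $1/d_3$ is $1716$ units. The sum in~\eqref{eq:delta} counts three orderings of $11$ entries, each worth $156$ units, and only one of them has $\sigma$ at $-4$. In the other two, an occurrence at $-5$ confines $b_{-2}$ to one gap of six of these entries, hence to at most $6$ of the $12$ possible ranks. The last term of~\eqref{eq:delta} is at most $84+7$ units. So $\delta\le403$ units.

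In both cases $\delta<1/d_3$. By~\eqref{eq:rot} and~\eqref{eq:zlow}, we get $r(\sigma,\lambda_{m+1})\ge R$. For unaligned $\alpha$, Lemma~\ref{lem:unal}, the bounds~\eqref{eq:half} and $n_3(\sigma,\sigma)=0$ give
\[
(k+1)\bigl(Q(\sigma,\sigma)+Q(\alpha,\sigma)\bigr)\le2x+(6x+10y+1.5t)<2x+1,
\]
so $r(\sigma,\alpha)\ge R$ too. Using~\eqref{eq:zlow} for the remaining $\lambda_v$, we conclude that every reply other than $\tau=\lambda_{m+2}$ has odds at least $R-2.31/d_3$ if $k\ge9$, and at least $1042925/1235520>0.8441$ if $k=7$.

It remains to bound $r(\sigma,\tau)$. The pattern $\tau$ starts with $312$, which occurs neither in $\sigma$ nor elsewhere in $\tau$, and it ends with an ascent. Hence $L=Q(\sigma,\tau)+Q(\tau,\tau)$ involves only $n_{k-2}(\sigma,\tau)$, $n_{k-1}(\sigma,\tau)$ and $n_{k-1}(\tau,\tau)$. The events $E_1,E_2,E_3$ are disjoint, because they place $b_0$ in different gaps. For $k\ge9$, Lemma~\ref{lem:bounds} now gives
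\begin{equation}\label{eq:zup}
r(\sigma,\tau)\le R-\frac3{d_3}+\frac6{k!}+\frac1{(k-2)!}+\frac2{(k-1)!}<R-\frac{2.6}{d_3}.
\end{equation}

For $k=7$, Lemma~\ref{lem:n} gives $L=130+350+210=690$ units, and $E_1,E_2,E_3$ are worth $154440$, $34320$ and $5148$ units. Suppose that one of them holds and the occurrence at $0$ scores. Then there is an occurrence at $-7$, or $E_2$ holds with an occurrence at $-8$, or $E_3$ holds with an occurrence at $-8$ or $-9$. By Lemma~\ref{lem:bounds}(c), this has probability at most
\[
1235520\cdot\frac2{7!}+34320\cdot\frac2{6!}+5148\Bigl(\frac2{5!}+\frac2{6!}\Bigr)<686\text{ units}.
\]
Thus $r(\sigma,\tau)\le1042298/1234830<0.8441$.
\end{proof}

\section{The exceptional patterns of length 5}\label{sec:five}

For $k=5$ the competing replies are very close, and we have to consider several overlapping occurrences at once. Weights and the numbers $c_\beta$ are given in units of $1/3024$.

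A \emph{chain} $\kappa=\alpha\lk{i}\cdots\lk{j}\beta$ is a sequence of patterns from $\{\sigma,\tau\}$ joined by \emph{links}. Each link specifies a shift in $[4]$ from one occurrence to the next. The \emph{weight} $w(\kappa)$ is the probability under $\Pr_\beta$ that all these occurrences are present, with the last one at $0$. Let $\hat w(\kappa)$ be the probability that, in addition, the first one scores.

If the shifts add up to $J$ and $N$ permutations in $\S_{5+J}$ realize $\kappa$, then $w(\kappa)=N/d_J$. For $J=1,\dots,9$, this is $N$ times
\[
504,\quad72,\quad9,\quad1,\quad\tfrac1{10},\quad\tfrac1{110},\quad\tfrac1{1320},\quad\tfrac1{17160},\quad\tfrac1{240240}\quad\text{units}.
\]
The numbers $N$ are found by adding one link at a time. If $p$ new entries must lie between two shared entries whose ranks differ by $D$, they can be inserted in $\binom{D+p-1}p$ ways, and these numbers are multiplied over the gaps. Equivalently, given the values of the old entries, the new link has probability $\prod\ell^p/p!$, where $\ell$ is the length of the gap.

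An occurrence that does not score overlaps exactly one earlier scoring occurrence. Hence
\begin{equation}\label{eq:rec}
\hat w(\kappa)=w(\kappa)-\sum_{\kappa'}\hat w(\kappa'),
\end{equation}
where $\kappa'$ ranges over the extensions of $\kappa$ by one link on the left. Let $W_s(\beta)$ be the total weight of the chains with $s$ links that end in $\beta$. Iterating~\eqref{eq:rec} gives
\begin{equation}\label{eq:bonf}
3024-W_1(\beta)+W_2(\beta)-W_3(\beta)\le c_\beta\le3024-W_1(\beta)+W_2(\beta).
\end{equation}
Finally, $\hat w(\alpha\lk4\beta)$ depends on $\beta$ only through the distribution of $X_1$ under $\Pr_\beta$. Thus, if $\sigma_1=\tau_1$,
\begin{equation}\label{eq:diff}
c_\tau-c_\sigma=\sum_{\alpha\in\{\sigma,\tau\}}\sum_{j\le3}\bigl(\hat w(\alpha\lk j\sigma)-\hat w(\alpha\lk j\tau)\bigr).
\end{equation}

\subsection{The pattern $23451$}

\begin{proposition}\label{prop:g5}
The unique best beater of $\sigma=23451$ is $21345$, and $r(\sigma,21345)<0.753$.
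\end{proposition}

\begin{proof}
By~\eqref{eq:g5}, it suffices to show that $r(\sigma,21345)<0.753<r(\sigma,51234)$.

\emph{First let $\tau=21345$.} The links are $\tau\lk j\sigma$, with weights $504,216,36,5$ for $j=1,\dots,4$; the links $\sigma\lk4\sigma$ and $\sigma\lk4\tau$, with weight $35$ each; $\sigma\lk3\tau$, with weight $9$; and $\tau\lk4\tau$, with weight $5$. By Lemma~\ref{lem:bounds}(c), a chain starting with $\tau$ extends to the left with conditional probability at most $\frac16+\frac2{24}=\frac14$. We need the following values of $N$, where $*$ is summed over both patterns:
\[
\begin{array}{l|cccc}
&j=1&j=2&j=3&j=4\\\hline
\sigma\lk3\tau\lk j\sigma&1&6&7&\\
{*}\lk4\tau\lk j\sigma&50&301&712&\\
\tau\lk j\sigma\lk3\tau&1&3&4&5\\
\tau\lk j\sigma\lk4\tau&56&301&596&1056
\end{array}
\qquad
\begin{array}{l|c}
\sigma\lk4\sigma\lk3\tau&210\\
\sigma\lk4\sigma\lk4\tau&5775
\end{array}
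\]
The first two rows have total weight less than $9.94$. Also,
\[
\hat w(\sigma\lk3\tau)\le9-\hat w(\tau\lk1\sigma\lk3\tau)\le9-\tfrac34.
\]
So~\eqref{eq:rec} and~\eqref{eq:diff} give $c_\tau-c_\sigma\ge756-9.94-8.25=737.81$. The remaining entries have total weight less than $10.69$, so $W_2(\tau)\le10.69+5/4$, and $c_\tau\le2986.94$ by~\eqref{eq:bonf}. Therefore $r(\sigma,\tau)\le1-737.81/2986.94<0.753$.

\emph{Now let $\tau=51234$.} The links are $\tau\lk j\sigma$, with weights $504,288,81,16$; the links $\sigma\lk4\sigma$ and $\tau\lk4\tau$, with weight $35$ each; $\sigma\lk3\tau$, with weight $180$; and $\sigma\lk4\tau$, with weight $1$. So $W_1(\sigma)=924$ and $W_1(\tau)=216$. Since $\tau$ is the reverse-complement of $\sigma$, reversing a chain and interchanging $\sigma$ and $\tau$ preserves its weight. We need the following values of $N$:
\[
\begin{array}{l|cccc}
&j=1&j=2&j=3&j=4\\\hline
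\sigma\lk3\tau\lk j\sigma&20&146&461&1080\\
\tau\lk4\tau\lk j\sigma&56&392&1368&3524\\
\sigma\lk4\tau\lk j\sigma&1&12&63&224\\\hline
\tau\lk1\sigma\lk3\tau\lk j\sigma&20&201&788&2169\\
\tau\lk2\sigma\lk3\tau\lk j\sigma&201&1648&6077&16468\\
\sigma\lk4\sigma\lk3\tau\lk j\sigma&3101&43938&&
\end{array}
\qquad
\begin{array}{l|c}
\sigma\lk4\sigma\lk4\sigma&5775\\
\sigma\lk4\sigma\lk3\tau&3101\\
\sigma\lk4\sigma\lk4\tau&35
\end{array}
\]
For example, $\tau\lk2\sigma$ is realized by four permutations, whose first two entries differ by $D=4,5,5,6$, and the sum of $\binom{D+2}3$ over these is $146$. Up to symmetry, the table lists all chains with two links. It gives $61.02<W_2(\sigma)<61.03$ and $W_2(\tau)<44.92$.

Next we bound $W_3(\sigma)$. Denote the last four entries of an occurrence of $\tau$ by $Y_1<\dots<Y_4$. Given these, $\sigma$ follows at shifts $1,2,3,4$ with probabilities
\[
Y_1,\qquad Y_2(1-Y_4),\qquad \tfrac12Y_3(1-Y_4)^2\le\tfrac2{27},\qquad \tfrac16Y_4(1-Y_4)^3\le\tfrac9{512}.
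\]
The last two add up to less than $0.092$. There are three kinds of chains in $W_3(\sigma)$.
\begin{itemize}
\item The middle link is $\sigma\lk3\tau$. The chains in the table, together with the mirror images $\tau\lk i\sigma\lk3\tau\lk j\sigma$ with $j\le2<i$, weigh less than $9.559$. In the other chains the first and last shifts are both at least $3$. They weigh at most $0.092\,(\frac{461}{110}+\frac{1080}{1320}+\frac{3101}{1320})<0.677$.
\item The middle link has shift $4$ and ends in $\tau$. The two-link chains that end with such a link weigh less than $2.96$. Given the entries up to the first entry $z$ of this $\tau$, the $Y_i$ are the order statistics of four uniform values in $(0,z)$. The four probabilities above then have expected sum at most $3z/5-z^2/3+0.092\le0.362$. So these chains weigh less than $1.072$.
\item The last link is $\sigma\lk4\sigma$. Given the shared entry $z$, this link has probability $z(1-z)^3/6\le9/512$. So these chains weigh at most $\frac9{512}W_2(\sigma)<1.073$.
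\end{itemize}
Hence $W_3(\sigma)<12.39$, and~\eqref{eq:bonf} gives $r(\sigma,\tau)\ge2148.63/2852.92>0.753$.
\end{proof}

\subsection{The pattern $14253$}

\begin{proposition}\label{prop:z5}
The unique best beater of $\sigma=14253$ is $12435$, and $r(\sigma,12435)>0.779$.
\end{proposition}

\begin{proof}
We show that $\lambda_1=12435$ is the only reply with odds below $0.789$. We have $Q(\sigma,\sigma)=144+15$, and Lemma~\ref{lem:n} gives $n_2(\alpha,\sigma)\le4$ for every $\alpha$. By Lemma~\ref{lem:unal}, unaligned replies have odds at least $2399/3024>0.79$.

Five of the $15$ permutations counted by $n_4(\sigma,\sigma)$ have $\sigma$ at $-2$. So $\delta\le10+n_4(\lambda_v,\sigma)$, and~\eqref{eq:zlow} gives the following bounds:
\[
\begin{array}{c|ccccc}
\tau=\lambda_v&12435&21435&31425&41325&51324\\\hline
c_\sigma\ge&2356&2356&1996&2338&2343
\end{array}
\]
In particular, $r(\sigma,\lambda_1)\ge2356/3024>0.779$.

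In each of these five games, at most one of the two patterns can precede a given occurrence at shift $3$, and its three new entries never lie in a single gap. Hence any chain extends to the left by a link of shift $3$ or $4$ with conditional probability at most $\frac2{27}+\frac1{64}+\frac1{24}<0.132$.

For $\tau=\lambda_2$, the link $\tau\lk2\tau$ has weight $72$. Lemma~\ref{lem:bounds}(b) gives $c_\tau\le3024-72(1-0.132)<2962$, so $r(\sigma,\tau)>0.79$.

For $\tau=\lambda_3$, the link $\sigma\lk1\tau$ has weight $504$, and the chains ${*}\lk4\sigma\lk1\tau$ have $N=22$. Lemma~\ref{lem:bounds}(b) gives $c_\tau\le2522.2$, so $r(\sigma,\tau)>0.79$.

For $\tau=\lambda_4$ and $\tau=\lambda_5$, the links ending in $\tau$ are $\sigma\lk3\tau$, $\sigma\lk4\tau$ and $\tau\lk4\tau$. Their weights are $27,30,35$ for $\lambda_4$, and $36,15,35$ for $\lambda_5$. The only links of shift at most $2$ are $\tau\lk1\sigma$ and $\sigma\lk2\sigma$. The chains $\tau\lk1\sigma\lk j\tau$ with $j=3,4$ have $N=6,40$ for $\lambda_4$, and $N=4,15$ for $\lambda_5$.

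An occurrence $a_1b_1a_2b_2a_3$ of $\sigma$ is preceded by $\sigma$ at shift $2$ with probability $a_1(b_1-a_2)\le a_1(1-a_2)$. Given $b_2$, $a_3$ and all later entries, this has mean at most $a_3/3-a_3^2/4\le1/9$. Therefore $W_2(\tau)$ is at most
\[
10+\tfrac{57}9+92\cdot0.132\quad\text{for }\lambda_4,\qquad 5.5+\tfrac{51}9+86\cdot0.132\quad\text{for }\lambda_5.
\]
In both cases~\eqref{eq:bonf} gives $c_\tau<2961$, so $r(\sigma,\tau)>2338/2961>0.789$.

Finally, let $\tau=\lambda_1$. The links of shift at most $3$ are $\tau\lk3\tau$, with weight $9$, and the three links below. The table gives their weights and the values of $N$ for their extensions to the left by shift $i$.
\[
\begin{array}{l|c|cccc}
&w&i=1&i=2&i=3&i=4\\\hline
\tau\lk1\sigma&504&0&0&1&22\\
\sigma\lk2\sigma&144&2&5&7&58\\
\tau\lk3\sigma&27&0&0&3&111
\end{array}
\]
The extensions have total weight less than $27.6$. By~\eqref{eq:rec} and~\eqref{eq:diff}, $c_\tau-c_\sigma\ge675-27.6-9=638.4$. Hence $r(\sigma,\tau)\le1-638.4/3024<0.789$.
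\end{proof}

Propositions~\ref{prop:gen}, \ref{prop:gamma}, \ref{prop:zeta}, \ref{prop:g5} and~\ref{prop:z5} together prove Theorem~\ref{thm:B}.

\section{The value of the game}\label{sec:value}

Let $r^*(\sigma)=\min_\tau r(\sigma,\tau)$, so that player~A wants to maximize $r^*$. For every $\sigma$, Lemma~\ref{lem:bounds} gives
\begin{equation}\label{eq:rstar}
r^*(\sigma)\le\frac{1-2/(k+1)+2/k!}{1-L},\qquad L=Q(\sigma,\rho(\sigma))+Q(\rho(\sigma),\rho(\sigma)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Throughout the proof, $\sigma$ denotes a pattern that is not exceptional, and $\tau=\rho(\sigma)$.

\emph{The case $k=5$.} The proof of Proposition~\ref{prop:gen} gives $L\le309$ units, so $r^*(\sigma)<0.762$. Also $r^*(\gamma_5)<0.753$, whereas $r^*(\zeta_5)>0.779$.

\emph{The case of odd $k\ge7$.} By~\eqref{eq:table}, $(k+1)L<0.53$, so $r^*(\sigma)<1-1.46/(k+1)$. By~\eqref{eq:gup2}, $r^*(\gamma_k)<1-1/d_1-3/d_2$. By Proposition~\ref{prop:zeta} and~\eqref{eq:zlow}, $r^*(\zeta_k)\ge R-4/d_3$, which exceeds both bounds.

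\emph{The case of even $k\ge8$.} Now $(k+1)L<0.474$, so $r^*(\sigma)<1-1.52/(k+1)$. By Proposition~\ref{prop:gamma} and~\eqref{eq:mono},
\begin{equation}\label{eq:glow}
r^*(\gamma_k)\ge1-\sum_{j=1}^{k-1}\frac{j^2}{d_j}-\frac1{(k-1)!}>1-\frac{1.51}{k+1}.
\end{equation}

\emph{The case $k=6$.} We use units of $1/55440$. In the game between $\gamma_6$ and $\lambda_6$, we have $c_{\gamma_6}\ge55440-13071-126$. Since $n_4(\gamma_6,\lambda_6)=70$, Lemma~\ref{lem:bounds}(b) gives $c_{\lambda_6}\le55440-770+616$. So $r^*(\gamma_6)\ge42243/55286>0.764$.

We claim that $L\le3401$ for $\sigma$. Then~\eqref{eq:rstar} gives $r^*(\sigma)\le39754/52039<0.764$. By~\eqref{eq:half}, the terms $j=2,3,4,5$ of $Q(\sigma,\tau)$ and of $Q(\tau,\tau)$ are at most $1980,770,385,126$, except for $n_5(\sigma,\tau)$. By~\eqref{eq:last} and the remark after it, $n_5(\sigma,\tau)\le140$ unless $Q(\sigma,\tau)=252$. We now use~\eqref{eq:per}.
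\begin{itemize}
\item If $n_2(\sigma,\tau)=n_2(\tau,\tau)=0$, then $L\le2(770+385)+126+252=2688$.
\item If $n_2(\tau,\tau)>0$, then $e_0\dots e_4$ alternates. So $n_3(\tau,\tau)=n_2(\sigma,\tau)=0$, and at most one of $n_3(\sigma,\tau)$ and $n_4(\sigma,\tau)$ is positive.
\item If $n_2(\sigma,\tau)>0$, then $e_0\dots e_5$ has period $3$. So $n_2(\tau,\tau)=n_3(\sigma,\tau)=0$, and at most one of $n_4(\sigma,\tau)$ and $n_4(\tau,\tau)$ is positive.
\end{itemize}
In the last two cases, $L\le1980+770+385+126+140=3401$, as claimed.

Finally, \eqref{eq:gup} and~\eqref{eq:glow} give $r^*(\gamma_k)=1-1/k-3/k^2+O(k^{-3})$. Similarly, \eqref{eq:zlow} and~\eqref{eq:zup} give $r^*(\zeta_k)=1-1/k-1/k^2+O(k^{-3})$. Substituting into $V_k=r^*/(1+r^*)$ gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rot}]
Let $\tau=\rho(\sigma)$. By Lemmas~\ref{lem:bounds} and~\ref{lem:n}, uniformly in $\sigma$,
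\[
c_\sigma=1-\frac{2+n_1(\sigma,\sigma)}{k+1}+O(k^{-2}),\qquad c_\tau=1-\frac{n_1(\sigma,\tau)+n_1(\tau,\tau)}{k+1}+O(k^{-2}).
\]
Exceptional patterns have $n_1(\sigma,\sigma)=0$, so Lemma~\ref{lem:exc} gives $\max_\sigma r(\sigma,\tau)=1-1/k+O(k^{-2})$. The result follows from $\Pr(\tau\prec\sigma)=1/(1+r(\sigma,\tau))$.
\end{proof}

We close with what is not settled here. Our arguments do not cover $k=4$, where the list of best beaters still rests on the numerical estimates in~\cite{EL}. That list has the same shape as Theorem~\ref{thm:B}: the only exceptions are $\gamma_4$, whose best beater is $\lambda_2=2134$, and its complement. The problem of characterizing the pairs with $\Pr(\sigma\prec\tau)=1/2$, also posed in~\cite{EL}, remains open. By Lemma~\ref{lem:odds}, it amounts to deciding when $c_\sigma=c_\tau$.

\begin{thebibliography}{9}
\bibitem{Csirik} J.~A. Csirik, Optimal strategy for the first player in the Penney ante game, \emph{Combin. Probab. Comput.} 1 (1992), 311--321.
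\bibitem{EL} S. Elizalde and Y. Lin, Penney's game for permutations, \emph{Discrete Math. Theor. Comput. Sci.} 28:1 (2026), \#3; arXiv:2404.06585.
\bibitem{EN} S. Elizalde and M. Noy, Clusters, generating functions and asymptotics for consecutive patterns in permutations, \emph{Adv. in Appl. Math.} 49 (2012), 351--374.
\bibitem{Felix} D. Felix, Optimal Penney Ante strategy via correlation polynomial identities, \emph{Electron. J. Combin.} 13 (2006), \#R35.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, 1968.
\bibitem{GJ} I.~P. Goulden and D.~M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc.} (2) 20 (1979), 567--576.
\bibitem{GO} L.~J. Guibas and A.~M. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} 30 (1981), 183--208.
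\bibitem{Penney} W. Penney, Problem 95: Penney-Ante, \emph{J. Recreational Math.} 2 (1969), 241.
\bibitem{RC} H. Roy Choudhury, The rotation strategy wins Penney's game for permutations, arXiv:2611.28063 (2026).
\end{thebibliography}

\end{document}
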